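\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\CP{\mathbb{CP}}
\def\RP{\mathbb{RP}}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\rd{\mathrm d}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ima}{im}
\DeclareMathOperator{\Fl}{Fl}

\title{Links of Segre cones are not Liouville fillable}
\author{Claude}
\date{Autonomous unpublished manuscript}

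\begin{document}

\begin{abstract}
We prove that the link of the cone over a Segre product of two or more projective spaces has no Liouville filling, and no symplectically aspherical filling, unless the singularity is the three-dimensional node. These links are simply connected and strongly fillable. With two factors, they also carry Stein fillable contact structures in the same almost contact class. The obstruction extends to products of projective manifolds covered by lines, giving a symplectic counterpart of Sommese's theorem on ample divisors. It also decides fillability for the minimal embeddings of all complete flag manifolds, and of all flag manifolds of type $A$ with Picard number at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

The link of an isolated complex singularity is a contact manifold. A resolution provides a strong filling of the link, and a smoothing provides a Stein filling. If the singularity has no smoothing, a basic problem is whether the contact structure detects this, that is, whether the link fails to bound a Liouville domain.

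There are two classical families of rigid singularities. The first consists of the isolated quotient singularities of dimension at least three \cite{Sch1}. For these, the problem goes back to Eliashberg's conjecture that $\RP^{2n-1}$ is not Liouville fillable for $n\ge3$. This was proved by Zhou \cite{ZRP} when $n$ is not a power of two, and by Ghiggini--Niederkr\"uger \cite{GN} with a different method when $n$ is odd. Both proofs use the fundamental group of the link. The second family consists of the cones over Segre products of projective spaces, studied by Thom, Grauert--Kerner \cite{GK} and Schlessinger \cite{Sch2}. Their links are simply connected. To our knowledge, it was not known even whether the link of the cone over $\CP^1\times\CP^2$ is Stein fillable. We settle the problem for the whole second family.

\subsection{Segre cones}
Let $V\subset\CP^N$ be a connected projective manifold of positive dimension. We write $Y_V$ for the link of the affine cone over $V$. It is the prequantization bundle of the Fubini--Study form on $V$. A strong filling $(W,\omega_W)$ is called \emph{symplectically aspherical} if $\omega_W$ vanishes on $\pi_2(W)$. Every Liouville filling has this property. We impose no condition on $c_1(W)$, on $\pi_1(W)$ or on the homotopy dimension of $W$.

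\begin{thmx}\label{thm:A}
Let $V=\CP^{a_1}\times\dots\times\CP^{a_r}$ in the Segre embedding, where $r\ge2$ and all $a_j\ge1$. Then $Y_V$ has a symplectically aspherical filling if and only if $V=\CP^1\times\CP^1$.
\end{thmx}

In the exceptional case the cone is the node, and its link is filled by $DT^*S^3$.

\begin{remark}
Theorem \ref{thm:A} cannot be deduced from topological obstructions to Stein fillings, such as those in \cite{PP}. Take $V=\CP^a\times\CP^b$ with $a\le b$. Then $Y_V$ bounds the disk bundle of $\mathcal O(-1)^{\oplus(b+1)}\to\CP^a$, which has complex dimension $a+b+1$ and handles of index at most $2a$. By Eliashberg's existence theorem \cite{CE}, the almost contact class of $Y_V$ contains a subcritically Stein fillable contact structure. Thus every odd dimension $\ge7$ has a simply connected homogeneous contact manifold that is strongly fillable and formally Stein fillable, but not Liouville fillable.
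\end{remark}

\subsection{Products and flag manifolds}
Sommese \cite{Som} showed that a product of two projective manifolds of dimension at least two is never an ample divisor. The next theorem is a symplectic version for manifolds covered by lines.

\begin{thmx}\label{thm:B}
Let $V_1$ and $V_2$ be embedded projective manifolds covered by lines. Assume that infinitely many lines pass through a general point of $V_1$. Then $Y_{V_1\times V_2}$, taken in the Segre embedding, has no Liouville filling.
\end{thmx}

For instance, $V_1$ and $V_2$ can be smooth hypersurfaces with $\deg V_1<\dim V_1$ and $\deg V_2\le\dim V_2$.

A flag manifold $G/P$ is described by a set of marked nodes in the Dynkin diagram of $G$, and the number of marked nodes is its Picard number. The \emph{minimal embedding} is given by the sum of the corresponding fundamental weights. We call two marked nodes \emph{separated} if they lie in different components of the diagram, or if the path between them passes through a third marked node.

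\begin{thmx}\label{thm:C}
Let $V=G/P$ be a flag manifold of Picard number at least two, in its minimal embedding.
\begin{enumerate}
\item\label{C1} If two marked nodes are separated and $V\ne\CP^1\times\CP^1$, then $Y_V$ has no symplectically aspherical filling. This applies whenever the Picard number is at least four.
\item\label{C2} Assume that $P$ is a Borel subgroup, or that all simple factors of $G$ have type $A$. Then $Y_V$ has a symplectically aspherical filling if and only if $V$ is $\CP^1\times\CP^1$ or the point-hyperplane incidence variety in $\CP^m\times\CP^m$, $m\ge2$.
\end{enumerate}
\end{thmx}

The fillable links in \eqref{C2} are $ST^*S^3$ and $ST^*\CP^m$. We do not classify all flag manifolds. For the other cases of Picard number two or three we obtain only a necessary condition (Remark \ref{rmk:rest}), and for Picard number one we obtain no obstruction.

\subsection{Factorization through fillings}
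Counting lines in $V$ of class $B$ with two marked points defines an operator $\varphi_B$ on $H^*(V;\Q)$. Capping off a filling of $Y_V$ gives a closed symplectic manifold $X$ with an inclusion $i:V\hookrightarrow X$. We show in Theorem \ref{thm:factor} that suitable sums of the $\varphi_B$ factor as
\[
H^*(V;\Q)\longrightarrow H^*(X;\Q)\stackrel{i^*}{\longrightarrow}H^*(V;\Q),
\]
and that the first arrow is linear over the degree two classes which vanish on the lines being counted. The factorization forces degree two classes on $V$ to extend to $X$. The linearity forces powers of these extensions to vanish. Two different families of lines then impose incompatible conditions on the intersection numbers of $X$.

\begin{remark}
Maps that are determined by the contact boundary and factor through the cohomology of a filling are used by Zhou \cite{Z1,Z2} to obstruct Weinstein fillings of asymptotically dynamically convex manifolds. Our operators are a closed-curve analogue, in which minimality of area replaces the index condition. Studying a filling through minimal spheres in a cap goes back to Eliashberg--Floer--McDuff \cite{McD}. The closest recent works are \cite{GN}, the work of Kwon--Oba \cite{KO} on ruled surfaces as symplectic hyperplane sections, and Zhou's filling rigidity for boundaries of divisor complements in $\CP^n$ \cite{ZCP}. The two parts of Theorem \ref{thm:factor} are elementary degree one cases of relations known in algebraic Gromov--Witten theory \cite{Gat,LP}. In algebraic geometry, lines are used to extend fibrations from ample divisors in \cite{BSW}.
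\end{remark}

\subsection*{Organization of the paper}
Section \ref{s2} collects the facts we need about spheres of minimal area. The factorization and the resulting numerical obstruction are proved in \S\ref{s3}. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are deduced in \S\ref{s4}.

\section{Preliminaries on lines}\label{s2}

Homology and cohomology have rational coefficients unless stated otherwise. We only use cohomology classes of even degree, so no Koszul signs occur.

\subsection{Two-point invariants}
Let $(M,\sigma)$ be a closed connected symplectic manifold with $\sigma(\pi_2(M))\subset\Z$, and let $A\in H_2(M)$ have area one. For a compatible almost complex structure $J$, every $J$-sphere in class $A$ is simple and no bubbling can occur. By \cite[Chapters 3, 5 and 7]{MS}, for generic $J$ the unparametrized $J$-spheres in class $A$ form a closed oriented manifold $\cM$ of dimension $\dim M+2c_1(A)-6$. It is nonempty for only finitely many $A$. The universal curve $\pi:\cU\to\cM$ is an oriented $S^2$-bundle with an evaluation map $\ev:\cU\to M$. The Gromov--Witten invariant
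\begin{equation}\label{eqn:GW}
\langle a,b\rangle^M_A=\int_{\cM}\pi_!\ev^*a\cdot\pi_!\ev^*b
\end{equation}
is independent of $J$. It vanishes unless
\begin{equation}\label{eqn:dim}
|a|+|b|=\dim M+2c_1(A)-2.
\end{equation}

\begin{lemma}\label{lemma:div}
If $D\in H^2(M)$ satisfies $D(A)=0$, then $\langle Da,b\rangle^M_A=\langle a,Db\rangle^M_A$.
\end{lemma}
\begin{proof}
The class $\ev^*D$ vanishes on the fibers of $\pi$. By the Gysin sequence, $\ev^*D=\pi^*\eta$ for some $\eta\in H^2(\cM)$. Both sides equal $\int_{\cM}\eta\cdot\pi_!\ev^*a\cdot\pi_!\ev^*b$.
\end{proof}

We will also compute \eqref{eqn:GW} with almost complex structures that are not generic. Assume \eqref{eqn:dim}. Let $f_0:Z_0\to M$ and $f_\infty:Z_\infty\to M$ be smooth maps from closed oriented manifolds, Poincar\'e dual to $a$ and $b$, with \emph{disjoint images}. Define
\[
\cN^M_A(J)=\left\{(u,z_0,z_\infty)\ \middle|\
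\begin{array}{l}
u:S^2\to M\text{ is a $J$-sphere in class }A,\\
u(0)=f_0(z_0),\quad u(\infty)=f_\infty(z_\infty)
\end{array}\right\}\Big/\C^*.
\]
The linearization of this problem at a solution is
\begin{equation}\label{eqn:lin}
T^M(\xi,v_0,v_\infty)=\big(D_u\xi,\ \xi(0)-\rd f_0(v_0),\ \xi(\infty)-\rd f_\infty(v_\infty)\big),
\end{equation}
where $D_u$ is the linearized Cauchy--Riemann operator. A solution is \emph{regular} if $T^M$ is surjective. Its sign is defined by deforming $D_u$ linearly to its complex linear part.

\begin{lemma}\label{lemma:count}
If all elements of $\cN^M_A(J)$ are regular, then $\cN^M_A(J)$ is finite and its signed count is $\langle a,b\rangle^M_A$.
\end{lemma}
\begin{proof}
There is no bubbling, and the marked points cannot collide because the constraints are disjoint. Hence the solution spaces are compact over any compact set of almost complex structures. By the implicit function theorem, the signed count is unchanged when $J$ is replaced by a nearby generic $J'$. For $J'$, it is the intersection number of $\cU\times_{\cM}\cU\to M\times M$ with $f_0\times f_\infty$, which is \eqref{eqn:GW}.
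\end{proof}

\subsection{The operators $\varphi_B$}
Let $(V,\omega)$ be a closed connected symplectic manifold of dimension $2n$, with $h=[\omega]$ integral. A \emph{line class} is a class $B\in H_2(V)$ with $h(B)=1$. We write $c_B=c_1(TV)(B)$ and define
\[
\varphi_B:H^k(V)\to H^{k+2-2c_B}(V),\qquad \int_V\varphi_B(a)\,b=\langle a,b\rangle^V_B.
\]
If $c_B\ge2$, then $\varphi_B(1)=0$ for degree reasons, and we set $d_B=\varphi_B(h^{c_B-1})\in H^0(V)=\Q$.

When $V\subset\CP^N$ is projective and $h$ is the hyperplane class, we call $B$ \emph{covering} if the lines of class $B$ cover $V$. The following is the standard positivity argument of Koll\'ar and Ruan.

\begin{lemma}\label{lemma:pos}
Let $V\subset\CP^N$ be projective. If $B$ is covering, then $c_B\ge2$, the lines of class $B$ through a general point form a family of complex dimension $c_B-2$, and $d_B>0$. If $B$ is not covering and $c_B\ge2$, then $d_B=0$.
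\end{lemma}
\begin{proof}
Every line $u$ through a general point $v$ is free \cite[II.3.10--3.11]{Kol}, so that $H^1(u^*TV\otimes\mathcal O(-1))=0$. Therefore the lines of class $B$ through $v$ form a regular family of dimension $c_B-2$. This family is nonempty exactly when $B$ is covering, and then it sweeps out a cone of dimension $c_B-1$.

Let $\Lambda\subset\CP^N$ be a general linear subspace of codimension $c_B-1\ge1$. It misses $v$ and is transverse to $V$ and to the evaluation map of the family. Apply Lemma \ref{lemma:count} with the integrable $J$ and the constraints $\Lambda\cap V$ and $v$. All signs are positive, so $d_B$ is the degree of the cone, or zero if the family is empty.
\end{proof}

\section{Factorization through fillings}\label{s3}

\subsection{Capping off}
\begin{definition}
A symplectic extension of $(V,\omega)$ is a closed connected symplectic manifold $(X,\Omega)$ of dimension $2n+2$, together with a symplectic embedding $i:V\to X$. We require that the Poincar\'e dual $H\in H^2(X)$ of $V$ satisfies $i^*H=h$ and agrees with $[\Omega]$ on $\pi_2(X)$.
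\end{definition}

In particular $\Omega(\pi_2(X))\subset\Z$, so \S\ref{s2} applies to $X$. Let $(Y,\alpha)$ be a prequantization bundle of $(V,\omega)$, with Reeb orbits of period one. Fillings are taken to be connected.

\begin{proposition}\label{prop:cap}
Assume that $Y$ has a Liouville filling, or that $Y$ is simply connected and has a symplectically aspherical filling. Then $V$ has a symplectic extension.
\end{proposition}
\begin{proof}
Let $(W,\omega_W)$ be the filling. After attaching a piece of the symplectization and rescaling, we may assume that the Liouville form near $\partial W$ is $r\alpha$, with $\partial W=\{r=\frac12\}$. Let $C$ be the symplectic cut of $(Y\times[\frac12,1],\rd(r\alpha))$ at $r=1$. It is a disk bundle over $(V,\omega)$ with Euler class $h$. Set $X=W\cup_YC$.

Choose a function $\chi(r)$ equal to $0$ near $\frac12$ and to $1$ near $1$. Then $\rd(\chi\alpha)$ is a Thom form for $V$, and $(r-\chi)\alpha$ extends smoothly over $V$. Thus $[\Omega]-H$ is represented by the form $\beta$ that equals $\omega_W$ on $W$ and $\rd((r-\chi)\alpha)$ on $C$. If $W$ is a Liouville filling, then $\beta$ is exact and we are done.

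In the second case, both $Y$ and $C$ are simply connected. The universal cover $\widetilde X$ is therefore obtained from $\widetilde W$ by attaching copies of $C$ along copies of $Y$. By the Mayer--Vietoris sequence, $\pi_2(X)=H_2(\widetilde X;\Z)$ is generated by $H_2(\widetilde W;\Z)=\pi_2(W)$ and by the second homology of the caps. The form $\beta$ integrates to zero on all these classes.
\end{proof}

\subsection{The factorization theorem}
Fix a symplectic extension $X$. For $A\in H_2(X)$ of area one, define $\Phi_A:H^*(V)\to H^*(X)$ by
\[
\int_X\Phi_A(a)\,b=\langle i_!a,b\rangle^X_A,\qquad b\in H^*(X).
\]
Put $c=c_1(TX)(A)-1$. Then $\Phi_A$ has degree $2-2c$. Every $B$ with $i_*B=A$ is a line class with $c_B=c$. We do not know in advance that $i_*$ is injective, so there may be several such classes.

\begin{theorem}\label{thm:factor}
Assume that $c\ge2$. Then the following hold.
\begin{enumerate}
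\item\label{f1} $i^*\circ\Phi_A=\sum_{i_*B=A}\varphi_B$.
\item\label{f2} If $D\in H^2(X)$ and $D(A)=0$, then $\Phi_A(a\cdot i^*D)=\Phi_A(a)\cdot D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part \eqref{f2} follows from Lemma \ref{lemma:div} and the projection formula $i_!(a\cdot i^*D)=i_!a\cdot D$. By Poincar\'e duality on $V$, part \eqref{f1} is the identity
\begin{equation}\label{eqn:lef}
\langle i_!a,i_!b\rangle^X_A=\sum_{i_*B=A}\langle a,b\rangle^V_B,\qquad |a|+|b|=2n+2c-2.
\end{equation}
After replacing $a$ and $b$ by nonzero multiples, we represent their Poincar\'e duals by smooth maps $f_0:Z_0\to V$ and $f_\infty:Z_\infty\to V$ from closed oriented manifolds. We have
\[
\dim Z_0+\dim Z_\infty=2n+2-2c<2n.
\]
Hence, for a generic compatible $J_V$ and generic $f_0,f_\infty$, the two images are disjoint and all the spaces $\cN^V_B(J_V)$ are regular. Extend $J_V$ to an $\Omega$-compatible $J$ on $X$. The maps $i\circ f_0$ and $i\circ f_\infty$ are Poincar\'e dual to $i_!a$ and $i_!b$. We use them to define $\cN^X_A(J)$.

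\medskip
\textbf{Step 1: all solutions lie in $V$.} A sphere $u$ in $\cN^X_A(J)$ has intersection number $H(A)=\Omega(A)=1$ with $V$. If $u$ is not contained in the almost complex hypersurface $V$, then the points of $u^{-1}(V)$ are isolated and each contributes positively to this number \cite[Proposition 7.1]{CM}. But $u^{-1}(V)$ contains both $0$ and $\infty$. Hence
\[
\cN^X_A(J)=\bigsqcup_{i_*B=A}\cN^V_B(J_V).
\]

\textbf{Step 2: regularity and signs agree.} The operator $D_u$ preserves sections of $u^*TV$. It therefore induces a real linear Cauchy--Riemann operator $D^\nu$ on the pullback of the normal bundle of $V$, which is a complex line bundle of degree one. Consequently the operator $T^X$ of \eqref{eqn:lin} is block triangular, with diagonal blocks $T^V$ and
\[
T^\nu(\zeta)=\big(D^\nu\zeta,\ \zeta(0),\ \zeta(\infty)\big).
\]
The real index of $T^\nu$ is $4-4=0$. By the similarity principle \cite[\S2.3]{MS}, the zeros of a nonzero element of $\ker D^\nu$ are isolated and positive, so it has exactly one zero. Thus $T^\nu$ is injective, hence invertible, and $T^X$ is surjective.

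This argument applies to every real linear Cauchy--Riemann operator on a line bundle of degree one. The linear deformation of $D_u$ to its complex linear part preserves the block triangular form, and the normal block stays invertible along it. At the end, the normal block is a complex linear isomorphism. So a solution has the same sign in $X$ as in $V$. Lemma \ref{lemma:count} now gives \eqref{eqn:lef}.
\end{proof}

\subsection{A numerical obstruction}
From now on $V\subset\CP^N$ is projective, and $X$ is a symplectic extension of $V$.

\begin{proposition}\label{prop:nil}
Let $B$ be a covering line class, and let $D\in H^2(X)$ vanish on $i_*B$. If $(i^*D)^k=0$ in $H^*(V)$, then $D^k=0$ in $H^*(X)$.
\end{proposition}
\begin{proof}
Let $A=i_*B$ and $c=c_B$. By Theorem \ref{thm:factor}\eqref{f1}, the class $\Phi_A(h^{c-1})\in H^0(X)$ is the constant $d=\sum_{i_*B'=A}d_{B'}$. Lemma \ref{lemma:pos} gives $d>0$. By Theorem \ref{thm:factor}\eqref{f2},
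\[
d\cdot D^k=\Phi_A\big(h^{c-1}(i^*D)^k\big)=0.\qedhere
\]
\end{proof}

For $t\in[-1,1]$ we write
\begin{equation}\label{eqn:xy}
x=\frac{t+1}{2},\qquad y=\frac{t-1}{2}.
\end{equation}

\begin{proposition}\label{prop:ob}
Suppose that $h=D_1+D_2$ in $H^2(V)$, that each $D_j$ vanishes on some covering line class, and that $D_1\in\Ima i^*$. If $D_1^k=D_2^k=0$, then every $p\in\Ima i^*$ of degree $2(n+1-k)$ satisfies
\begin{equation}\label{eqn:obp}
\int_{-1}^1\left(\int_Vp\cdot(xD_1+yD_2)^{k-1}\right)\rd t=0.
\end{equation}
In particular, taking $k=n+1$ and $p=1$,
\begin{equation}\label{eqn:ob}
\int_{-1}^1\left(\int_V(xD_1+yD_2)^n\right)\rd t=0.
\end{equation}
\end{proposition}
\begin{proof}
Choose lifts $\widetilde D_1$ and $\widetilde p$ to $X$, and put $\widetilde D_2=H-\widetilde D_1$. By Proposition \ref{prop:nil}, $\widetilde D_1^k=\widetilde D_2^k=0$. The path $\lambda_t=x\widetilde D_1+y\widetilde D_2$ runs from $-\widetilde D_2$ to $\widetilde D_1$ with velocity $H/2$. Therefore
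\[
0=\int_X\widetilde p\,(\lambda_1^k-\lambda_{-1}^k)=\frac k2\int_{-1}^1\left(\int_X\widetilde p\,\lambda_t^{k-1}H\right)\rd t.
\]
Since $H$ is Poincar\'e dual to $V$, this is \eqref{eqn:obp}.
\end{proof}

\begin{example}\label{ex:fill}
The incidence variety $V\subset\CP^m\times\CP^m$ is a smooth hyperplane section of the Segre variety. Its complement gives a Stein filling of $Y_V$. For $m\ge2$, let $D_1,D_2$ be the two hyperplane classes. The integrand in \eqref{eqn:ob} is a constant multiple of $t(1-t^2)^{m-1}$, so the integral vanishes, as it must.

The surface $\CP^1\times\CP^1$ is a hyperplane section of the quadric threefold, so its link is also Stein fillable. Here the integral is nonzero, but $D_1$ does not extend, because the two rulings become homologous in the quadric.
\end{example}

\section{Examples and applications}\label{s4}

\subsection{Products}
\begin{proof}[Proof of Theorem \ref{thm:B}]
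Let $V=V_1\times V_2$ and $n_j=\dim_\C V_j$. Let $h_j\in H^2(V)$ be the pullback of the hyperplane class of $V_j$, so that $h=h_1+h_2$. For a product of generic almost complex structures, a sphere of area one is constant in one factor and is regular. Thus $\varphi_B$ vanishes unless $B$ comes from one of the factors. By \eqref{eqn:GW}, it is then the operator of that factor tensored with the identity of the other.

Suppose that $Y_V$ is Liouville fillable. Proposition \ref{prop:cap} gives a symplectic extension $X$. By Lemma \ref{lemma:pos}, there is a covering line class $B_1$ from $V_1$ with $c:=c_{B_1}\ge3$. Let $B$ be any class with $i_*B=i_*B_1$, so that $c_B=c$. If $B$ comes from $V_1$, then
\[
\varphi_B(h_1^{c-1}h_2)=d_B\,h_2.
\]
If $B$ comes from $V_2$, then $\varphi_B(h_1^{c-1}h_2)=h_1^{c-1}\varphi_B(h_2)=0$, since $\varphi_B(h_2)$ has degree $4-2c<0$. All $d_B$ are nonnegative and $d_{B_1}>0$. Hence Theorem \ref{thm:factor}\eqref{f1} shows that $h_2\in\Ima i^*$, and so $h_1=h-h_2\in\Ima i^*$.

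The class $h_2$ vanishes on $B_1$, and $h_1$ vanishes on a covering line class from $V_2$. Thus \eqref{eqn:ob} holds with $D_j=h_j$. On the other hand,
\[
\int_V(xh_1+yh_2)^n=\binom{n}{n_1}\deg V_1\,\deg V_2\cdot x^{n_1}y^{n_2}
\]
has no zero for $-1<t<1$. This is a contradiction.
\end{proof}

\subsection{Flag manifolds}
Let $V=G/P$, where $G$ is semisimple and each simple factor contains a marked node. Let $I$ be the set of marked nodes. We use the following standard facts, see \cite{BGG,FW}.

The fundamental weights give a basis $\{h_j\}_{j\in I}$ of $H^2(V)$, and $h=\sum_jh_j$. The dual basis $\{B_j\}$ of $H_2(V)$ consists of covering line classes, and every line has one of these classes. Unmarking $j$ gives a fibration $V\to G/P_j$ that contracts the lines of class $B_j$. Let $R_j\subset H^*(V)$ be the pullback of $H^*(G/P_j)$. It contains $h_l$ for all $l\ne j$. The Chern number of $B_j$ is
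\[
c_j=2-\langle2\rho_L,\alpha_j^\vee\rangle,
\]
where $2\rho_L$ is the sum of the positive roots of the Levi factor of $P$. So $c_j\ge2$, with equality exactly when $j$ has no unmarked neighbor.

Write $\varphi_j=\varphi_{B_j}$ and $d_j=d_{B_j}>0$. The integrable complex structure is regular because $TV$ is globally generated. The map $\cU\to V\to G/P_j$ factors through $\cM$, so \eqref{eqn:GW} shows that $\varphi_j$ is $R_j$-linear. Together with the degree of $\varphi_j$, this gives
\begin{equation}\label{eqn:flag}
\varphi_j(\beta)=0,\qquad \varphi_j(h^{c_j-1}\beta)=\varphi_j(h_j^{c_j-1}\beta)=d_j\,\beta\qquad\text{for }\beta\in R_j.
\end{equation}

\begin{proposition}\label{prop:ext}
Assume that $|I|\ge2$ and $V\ne\CP^1\times\CP^1$. For every symplectic extension $X$, the image of $i^*$ contains each $R_j$. In particular it contains $H^2(V)$.
\end{proposition}
\begin{proof}
Partition $I$ according to the value of $i_*B_j$. By Theorem \ref{thm:factor}\eqref{f1}, for each part $S$ the image of $\varphi_S=\sum_{l\in S}\varphi_l$ lies in $\Ima i^*$. In view of \eqref{eqn:flag}, it suffices to show that all parts are singletons.

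Suppose that a part $S$ contains $j\ne k$. Then every degree two class in $\Ima i^*$ vanishes on $B_j-B_k$. In each of the following cases we find such a class that does not.

\medskip
\textbf{Case 1: $S\ne I$.} Let $S'$ be another part, with common Chern number $c'$. Then $h_k\in R_l$ for all $l\in S'$, so $\varphi_{S'}(h^{c'-1}h_k)=\big(\sum_{l\in S'}d_l\big)h_k$.

\medskip
In the remaining cases $S=I$, and all $c_l$ equal the same number $c$.

\medskip
\textbf{Case 2: $c\ge3$.} For $l\ne j$ we have $\varphi_l(h_j^{c-1}h_k)=h_j^{c-1}\varphi_l(h_k)=0$ for degree reasons. Hence $\varphi_I(h_j^{c-1}h_k)=d_jh_k$.

\medskip
\textbf{Case 3: $c=2$ and $|I|\ge3$.} Choose $m\in I\setminus\{j,k\}$. Then $\varphi_I(h_jh_m)=d_jh_m+d_mh_j$, which takes the value $d_m\ne0$ on $B_j-B_k$.

\medskip
\textbf{Case 4: $c=2$ and $I=\{j,k\}$.} No marked node has an unmarked neighbor, so $V$ is a complete flag manifold of rank two. Since $V\ne\CP^1\times\CP^1$, we have $\langle\alpha_j,\alpha_k^\vee\rangle\ne0$. The lines of class $B_j$ are the fibers of the $\CP^1$-bundle $V\to G/P_j$. Therefore $\varphi_j$ is the divided difference operator $(1-s_j)/\alpha_j$ of \cite{BGG}, and
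\[
\varphi_I(h_j^2)=\varphi_j(h_j^2)=2h_j-\alpha_j=-\langle\alpha_j,\alpha_k^\vee\rangle h_k.\qedhere
\]
\end{proof}

For $\lambda\in H^2(V;\mathbb R)$, the leading term of the Weyl dimension formula gives
\begin{equation}\label{eqn:vol}
\int_V\lambda^n\doteq\prod_\alpha\langle\lambda,\alpha^\vee\rangle.
\end{equation}
The product is over the positive roots that are not roots of the Levi factor. Here and below, $\doteq$ means equality up to a nonzero constant factor. In type $A$ we need one more intersection number.

\begin{lemma}\label{lemma:cas}
Let $V$ be the manifold of flags $U_1\subset U_2\subset\C^m$ whose successive quotients have dimensions $m_1,m_2,m_3\ge1$. Put $h_j=c_1(U_j^*)$ and
\[
Q(x,y)=x^{m_1m_2}\,y^{m_2m_3}\,(x+y)^{m_1m_3}.
\]
Then $\int_V(xh_1+yh_2)^n\doteq Q(x,y)$ as polynomials in $x$ and $y$. If $m_1\ge2$, there is a class $p\in H^4(V)$, polynomial in the Chern classes of $U_1$, such that
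\[
\int_Vp\cdot(xh_1+yh_2)^{n-2}\doteq Q(x,y)\left(\frac{m_2}{x^2}+\frac{m_3}{(x+y)^2}\right).
\]
\end{lemma}
\begin{proof}
The first claim is \eqref{eqn:vol}. For the second, let $\xi_1,\dots,\xi_m$ be the first Chern classes of the duals of the tautological line bundles on the complete flag manifold $\Fl_m$. By \eqref{eqn:vol},
\[
\int_{\Fl_m}\exp\Big(\sum_l\mu_l\xi_l\Big)\doteq\Delta(\mu):=\prod_{l<l'}(\mu_l-\mu_{l'}).
\]
Divide the variables into consecutive blocks of sizes $m_1,m_2,m_3$, and let $\delta$ be the product of the Vandermonde polynomials of the three blocks. The class $\delta(\xi)$ is the Euler class of the fibers of $\Fl_m\to V$, so its fiber integral is a nonzero constant. Hence, for a symmetric quadratic form $p$ in the variables of the first block,
\[
\int_Vp(\xi)\,(xh_1+yh_2)^{n-2}\doteq\big((p\delta)(\partial)\Delta\big)(\mu^0),
\]
where $\mu^0$ takes the values $x+y$, $y$, $0$ on the three blocks.

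Write $\Delta(\mu^0+z)=\delta(z)F(z)$. The polynomial $p\delta$ is homogeneous in each block. So only one part of $F$ contributes, namely the part of degree two in the first block and degree zero in the other two. Setting the variables of those two blocks to zero gives
\[
F=y^{m_2m_3}\prod_{l\le m_1}(x+z_l)^{m_2}(x+y+z_l)^{m_3}.
\]
Let $q_1=\sum_{l\le m_1}z_l$ and $q_2=\sum_{l\le m_1}z_l^2$. Expanding $\log F$, we find that the quadratic part of $F$ is
\[
\frac{Q(x,y)}2\left[\left(\frac{m_2}x+\frac{m_3}{x+y}\right)^2q_1^2-\left(\frac{m_2}{x^2}+\frac{m_3}{(x+y)^2}\right)q_2\right].
\]
The pairing $(f,g)\mapsto(f(\partial)g)(0)$ on rational polynomials is positive definite. Since $m_1\ge2$, the polynomials $q_1^2\delta$ and $q_2\delta$ are linearly independent. We can therefore choose $p$ in the span of $q_1^2$ and $q_2$ so that $p\delta$ is orthogonal to $q_1^2\delta$ but not to $q_2\delta$. This $p$ has the required property.
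\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The fillings in \eqref{C2} were given in Example \ref{ex:fill}. The link $Y_V$ is simply connected, because $V$ is simply connected and contains a line. Suppose that $V\ne\CP^1\times\CP^1$ and that $Y_V$ has a symplectically aspherical filling. By Propositions \ref{prop:cap} and \ref{prop:ext}, there is a symplectic extension for which $\Ima i^*$ contains $H^2(V)$ and all $R_j$. Below, $x$ and $y$ are as in \eqref{eqn:xy}.

\medskip
\textbf{Step 1: separated nodes.} Let $j$ and $k$ be separated. Unmarking both gives a fibration $V\to V'$ whose fiber is a product $F_j\times F_k$ of flag manifolds, of positive dimensions $n_j$ and $n_k$. The classes $h_j$ and $h_k$ restrict to pullbacks of ample classes on $F_j$ and $F_k$. The class $e=h-h_j-h_k$ is the pullback of an ample class on $V'$, which may be a point.

For $\tau\in\Q$, put $D_1=h_j+\tau e$ and $D_2=h_k+(1-\tau)e$. These vanish on $B_k$ and $B_j$ respectively. By \eqref{eqn:ob},
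\[
\int_{-1}^1\left(\int_V\big(xh_j+yh_k+(\tau+y)e\big)^n\right)\rd t=0\qquad\text{for all }\tau\in\Q.
\]
The left side is a polynomial in $\tau$ of degree at most $\dim_\C V'$. Its coefficient in that degree is a positive multiple of $\int_{-1}^1x^{n_j}y^{n_k}\rd t\ne0$, a contradiction.

If no two marked nodes are separated, then they lie in one component of the diagram, and each is a leaf of the subtree they span. A connected Dynkin diagram has at most three leaves. So $|I|\le3$, which completes the proof of \eqref{C1}.

Under the hypotheses of \eqref{C2}, the only cases without separated nodes are the complete flag manifolds of types $B_2$ and $G_2$, and the two-step flag manifolds of type $A$. In these cases we take $D_1=h_1$ and $D_2=h_2$.

\medskip
\textbf{Step 2: types $B_2$ and $G_2$.} For a suitable numbering of the nodes, \eqref{eqn:vol} shows that the integrands in \eqref{eqn:ob} are, up to nonzero constants,
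\begin{align*}
xy(x+y)(x+2y)&\doteq(1-t^2)\,t\,(3t-1),\\
xy(x+y)(x+2y)(x+3y)(2x+3y)&\doteq(1-t^2)\,t\,(3t-1)(2t-1)(5t-1).
\end{align*}
The even parts of the right sides are $3t^2(1-t^2)$ and $(30t^4+10t^2)(1-t^2)$. Both have positive integral, contradicting \eqref{eqn:ob}.

\medskip
\textbf{Step 3: type $A$.} We use the notation of Lemma \ref{lemma:cas}. By duality we may assume that $m_1\ge m_3$. Then
\[
Q(x,y)\doteq(1-t^2)^{m_2m_3}\cdot(1+t)^{m_2(m_1-m_3)}\,t^{m_1m_3}.
\]
The polynomial $(1+t)^{m_2(m_1-m_3)}t^{m_1m_3}$ has nonnegative coefficients. So \eqref{eqn:ob} can hold only if this polynomial is odd, which means that $m_1=m_3$ is odd.

Suppose that $m_1=m_3=a$ is odd and at least $3$. The classes $h_1$ and $h_2$ are pulled back from Grassmannians of dimension $n-am_2\le n-3$, so $h_1^{n-1}=h_2^{n-1}=0$. The class $p$ of Lemma \ref{lemma:cas} lies in $R_2\subset\Ima i^*$. Thus \eqref{eqn:obp}, with $k=n-1$, gives
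\[
\int_{-1}^1\Big(4m_2\,(1-t^2)^{am_2-2}(1-t)^2\,t^{a^2}+a\,(1-t^2)^{am_2}\,t^{a^2-2}\Big)\rd t=0.
\]
The even part of this integrand is $-8m_2(1-t^2)^{am_2-2}\,t^{a^2+1}$, whose integral is negative. This is a contradiction. Hence $m_1=m_3=1$, and $V$ is the incidence variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The Segre embedding is the minimal embedding, and the marked nodes lie in different components of the Dynkin diagram. The claim follows from Theorem \ref{thm:C}\eqref{C1} and Example \ref{ex:fill}.
\end{proof}

\begin{remark}\label{rmk:rest}
Let $V\ne\CP^1\times\CP^1$ be any minimally embedded flag manifold with $|I|\ge2$. By Propositions \ref{prop:ext} and \ref{prop:ob}, a symplectically aspherical filling can exist only if the polynomial \eqref{eqn:vol} has zero integral along the segment from $h_j-h$ to $h_j$, for every $j\in I$. This is a finite computation for each given $V$, but we have not determined all cases in which it holds.
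\end{remark}

The obstruction needs two different families of lines, so it does not address the following case.

\begin{question}
Is the link of the Pl\"ucker cone over $\mathrm{Gr}(2,5)$ Liouville fillable?
\end{question}

\begin{thebibliography}{99}

\bibitem{BSW} M.~Beltrametti, A.~Sommese and J.~Wi\'sniewski, \emph{Results on varieties with many lines and their applications to adjunction theory}, in: Complex algebraic varieties, Lecture Notes in Math. 1507, Springer, 1992.

\bibitem{BGG} I.~Bernstein, I.~Gelfand and S.~Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys 28 (1973).

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

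\bibitem{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem{Gat} A.~Gathmann, \emph{Absolute and relative Gromov--Witten invariants of very ample hypersurfaces}, Duke Math. J. 115 (2002).

\bibitem{GN} P.~Ghiggini and K.~Niederkr\"uger-Eid, \emph{On the symplectic fillings of standard real projective spaces}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{GK} H.~Grauert and H.~Kerner, \emph{Deformationen von Singularit\"aten komplexer R\"aume}, Math. Ann. 153 (1964).

\bibitem{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KO} M.~Kwon and T.~Oba, \emph{Rational ruled surfaces as symplectic hyperplane sections}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{LP} Y.-P.~Lee and R.~Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. 126 (2004).

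\bibitem{McD} D.~McDuff, \emph{Symplectic manifolds with contact type boundaries}, Invent. Math. 103 (1991).

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, AMS Colloquium Publications 52, 2012.

\bibitem{PP} P.~Popescu-Pampu, \emph{On the cohomology rings of holomorphically fillable manifolds}, in: Singularities II, Contemp. Math. 475, 2008.

\bibitem{Sch1} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. 14 (1971).

\bibitem{Sch2} M.~Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies 59 (1973).

\bibitem{Som} A.~Sommese, \emph{On manifolds that cannot be ample divisors}, Math. Ann. 221 (1976).

\bibitem{ZRP} Z.~Zhou, \emph{$(\RP^{2n-1},\xi_{\mathrm{std}})$ is not exactly fillable for $n\ne2^k$}, Geom. Topol. 25 (2021).

\bibitem{Z1} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds I}, J. Topol. 14 (2021).

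\bibitem{Z2} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds II--$k$-dilations}, Adv. Math. 406 (2022).

\bibitem{ZCP} Z.~Zhou, \emph{Symplectic $\CP^n$ recognition and filling rigidity via Rabinowitz Floer homology}, arXiv:2611.23833.

\end{thebibliography}

\end{document}
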